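\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{frontmatter}

\title{Maximal effective temperature of self--similar time series:
sharp bound and extremal series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self--similar time series of fractal dimension $D$, recorded over $N$ steps
of duration $\tau$, has the kinetic temperature
$T=\theta\,(X/\tau)^2\exp[2(D-2)\ln N]$. Here $X$ is the root mean square range
and the factor $\theta$ depends on the law of the series. The supremum of
$\theta$ over all self--similar series with stationary increments is found in
the limit $N\to\infty$, with an explicit error bound at finite $N$. It equals
the Dirichlet eta function $\eta(3-2D)$ for $D\geq 3/2$, and $1/2$ for
$D\leq 3/2$. For $D\geq 3/2$, every smaller positive value is realized by a
continuous series with mixing increments. The bound follows from a new
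inequality between increments and ranges, valid for any series with stationary
increments and exact for square waves. Sharpness is proved by means of sparse
superpositions of wave packets. The results are obtained for moments of any
order $p\geq 1$, and the bound extends to multifractal series.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Two of the simplest characteristics of a time series are the size of its steps
and the width of the interval that it explores. Their relation has been used
since the work of Hurst \cite{Hurst} to detect scale invariance. In a
self--similar series both the increment and the range over $N$ steps grow as
$N^H$, and the exponent $H$ fixes the fractal dimension $D=2-H$. Scale
invariance does not, however, fix the ratio of the two amplitudes.

Olemskoi and Kokhan \cite{OK}, continuing Ref.~\cite{O}, expressed this relation
in thermodynamic terms. They treated the series as an ideal gas with velocities
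$v_i=(x_i-x_{i-1})/\tau$ and arrived at the law
\begin{equation}\label{old}
T=\left(\frac{X}{\tau}\right)^2{\rm e}^{D},
\end{equation}
where $X$ is the range of the variable. In their numerical study the temperature
was identified with the mean kinetic energy $\langle v^2\rangle/2$, and a roughly
exponential dependence on $D$ was observed. The base of the exponential in
Eq.~(\ref{old}) comes from a choice of the temperature unit. For the kinetic
temperature the equality cannot hold literally, since no step exceeds the range
and hence $T\leq(X/\tau)^2/2$. Scaling alone gives
\begin{equation}\label{law}
T=\theta_N\left(\frac{X}{\tau}\right)^2\exp\left[2(D-2)\ln N\right]
\end{equation}
(see Subsection 2.1). What has to be determined is the set of values that the
factor $\theta_N$ and its limit $\theta_\infty$ can take.

Much is known for particular laws. Feller's distribution of the Brownian range
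\cite{Feller} gives $\theta_\infty=1/(8\ln2)$, and the maxima of fractional
Brownian motion have been estimated by Gaussian methods \cite{DT,BMNZ}. For an
arbitrary law, maximal inequalities of the Kolmogorov and Rademacher--Menshov
type \cite{Serfling,Moricz} bound the range from above, and so bound the
temperature from below. In the opposite direction we know of two estimates. One
is the trivial $\theta_N\leq1/2$. The other follows from the theory of variograms
on an interval \cite{GSS} and is recalled in Section 4. Neither is sharp for
$D>3/2$ in general.

Here we find the exact upper limit. The supremum over all self--similar series
with stationary increments and dimension $D$ is
\begin{equation}\label{main}
\sup\theta_\infty=
\begin{cases}
1/2, & 1<D\leq 3/2,\\
\eta(3-2D), & 3/2\leq D<2,
\end{cases}
\end{equation}
where $\eta(s)=(1-2^{1-s})\zeta(s)$ is the Dirichlet eta function, with
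$\eta(0)=1/2$ and $\eta(-1)=1/4$. For $D\geq3/2$ we also show that every smaller
positive value occurs, so that the set of admissible temperatures is determined
up to its end points.

Two earlier ideas are used. The first is the chessboard estimate of Giuliani,
Lebowitz and Lieb \cite{GLL}, by which periodic stripes are optimal in a
one--dimensional two--phase system with long--range interaction (see \cite{GR}
for the continuum form). This estimate corresponds to signals with two values. A
real--valued signal leads to two phases separated by neutral gaps, and the main
new step is an inequality that allows for such gaps. The second idea is the
construction of self--similar processes from Poisson pulses \cite{CMST,CM}. We
apply it to long wave packets of low density.

Section 2 proves the bound and Section 3 proves its sharpness. Definitions are
given in Subsection 2.1. The two--phase inequality is derived in Subsection 2.2,
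carried over to time series in Subsection 2.3, and combined with
self--similarity in Subsection 2.4. The extremal series are constructed in
Subsections 3.1 and 3.2, and the complete result is stated in Subsection 3.3.
Section 4 compares it with earlier estimates and extends the bound to
multifractal series. Appendices A and B contain the required integrals and
moment estimates.

\section{Analytical bound for the effective temperature}

\subsection{Description of time series by increments and ranges}

Let $x_0,x_1,\dots$ be a real random series with stationary increments, so that
the law of the sequence $(x_{i+k}-x_i)_{k\geq0}$ does not depend on $i$. Fix
$p\geq1$ and put
\begin{equation}\label{sr}
R_k=\max_{0\leq i\leq k}x_i-\min_{0\leq i\leq k}x_i,\qquad
s_k=\langle|x_k-x_0|^p\rangle,\qquad r_k=\langle R_k^p\rangle ,
\end{equation}
where the brackets denote expectation. We assume $0<s_1<\infty$. Then
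$s_k\leq r_k\leq k^ps_1$. The quantity to be studied is
\begin{equation}\label{theta}
\theta_N=\frac{s_N}{2r_N}\leq\frac12 .
\end{equation}

We call the series {\it self--similar with exponent} $H\in(0,1)$ if
$x_i=x(i\tau)$, where the process $x(t)$, $t\geq0$, has stationary increments,
$x(0)=0$, and $x(at)$ has the same finite--dimensional distributions as
$a^Hx(t)$ for every $a>0$. Its fractal dimension is defined as $D=2-H$. For a
continuous process whose range $R$ on $[0,1]$ has a finite mean, this is the
box--counting exponent: the mean number of grid squares of side $1/n$ met by
the graph over $[0,1]$ is $n^{2-H}\langle R\rangle+O(n)$. We write
\begin{equation}
\alpha=pH,
\end{equation}
so that $s_k=k^\alpha s_1$.

The temperature corresponds to $p=2$. With
\begin{equation}\label{TX}
T=\frac{\langle v^2\rangle}{2}=\frac{s_1}{2\tau^2},\qquad X^2=r_N ,
\end{equation}
the definition (\ref{theta}) is exactly Eq.~(\ref{law}), and $\alpha=4-2D$. Our
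$N$ is the number of time steps, denoted by $N_0$ in \cite{OK}. The choice $p=1$
gives the mean range, and orders $p<2$ admit series of infinite variance.

For a self--similar series $\theta_N$ depends neither on $\tau$ nor on the unit
of $x$. We therefore take $\tau=1$ and $s_1=1$. Let $b_k\geq1$ be the $L^p$ norm
of the range of $x(t)$ on the grid $\{0,1/k,\dots,1\}$. Then
\begin{equation}\label{bk}
r_k=k^\alpha b_k^p,\qquad \theta_k=\frac{1}{2b_k^p}.
\end{equation}
To compare two grids, round each point $j/k$ down to a multiple of $1/N$. Each of
the at most $k$ nonzero changes in $x$ has $L^p$ norm at most $N^{-H}$, so their
maximum has norm at most $k^{1/p}N^{-H}$. Hence, for all $k,N\geq1$,
\begin{equation}\label{round}
b_k\leq b_N+2k^{1/p}N^{-H}.
\end{equation}
It follows that $b_N\to\sup_kb_k\in[1,\infty]$. Thus the limit
\begin{equation}\label{limit}
\theta_\infty=\lim_{N\to\infty}\theta_N=\inf_N\theta_N
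\end{equation}
exists. For continuous paths, monotone convergence along dyadic grids gives
$\theta_\infty=\langle|x(1)|^p\rangle/(2\langle R^p\rangle)$.

\subsection{Interaction of two phases on a line}

We begin with a deterministic problem. Let $A$ and $B$ be disjoint nonempty
subsets of the line with a common period $P$. Each consists of finitely many
intervals of positive length per period, and together they need not cover the
line. Let $\chi(u,t)=1$ if the window $[u,u+t]$ meets both sets, and
$\chi(u,t)=0$ otherwise. Introduce the weight
\begin{equation}\label{G}
G(t)=\frac{2}{1+{\rm e}^{t}}=1-\tanh\frac t2,\qquad
G''(t)=\frac{\sinh(t/2)}{2\cosh^3(t/2)}\geq0\quad(t\geq0).
\end{equation}
We shall compare the quantities
\begin{equation}\label{EW}
{\mathcal E}=\int\limits_{A\cap[0,P)}\!\!{\rm d}u\int\limits_B
{\rm e}^{-|u-v|}\,{\rm d}v,\qquad
{\mathcal W}=\int\limits_0^P{\rm d}u\int\limits_0^\infty
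\chi(u,t)\,G''(t)\,{\rm d}t .
\end{equation}

Whenever successive intervals of one set are not separated by the other set, merge
them together with the spaces between them. This produces blocks $I_k$ of
lengths $\ell_k>0$, belonging alternately to $A$ and $B$. Let $g_k\geq0$ be the
length of the gap between $I_k$ and $I_{k+1}$. Sums over $k$ below run over one
period, and for each $k$ we abbreviate
\begin{equation}
q={\rm e}^{-\ell_k},\qquad y={\rm e}^{-g_{k-1}},\qquad z={\rm e}^{-g_k}.
\end{equation}

The quantity ${\mathcal W}$ can be calculated exactly. Let $u$ lie between the
right ends of $I_{k-1}$ and $I_k$. The window meets both sets once it passes the
left end of $I_{k+1}$, and not before. The distance $t_0$ from $u$ to that end
runs from $g_k$ to $g_{k-1}+\ell_k+g_k$, and the inner integral in ${\mathcal W}$
equals $-G'(t_0)$. Therefore
\begin{equation}\label{W}
\begin{split}
{\mathcal W}&=\sum_k\left[G(g_k)-G(g_{k-1}+\ell_k+g_k)\right]\\
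&=\sum_k\left[\frac{y}{1+y}+\frac{z}{1+z}-\frac{2qyz}{1+qyz}\right].
\end{split}
\end{equation}
In the second line each term $G(g_k)$ has been shared equally between the two
blocks adjacent to the gap.

To estimate ${\mathcal E}$, replace $A$ and $B$ by the unions of their blocks,
which can only increase it. Since ${\rm e}^{-|u|}/2$ is the Green function of
$1-{\rm d}^2/{\rm d}u^2$, every bounded $P$--periodic function $\rho$ satisfies
\begin{equation}\label{Q}
\begin{split}
Q[\rho]&\equiv\frac12\int_0^P{\rm d}u\int_{-\infty}^{\infty}
\rho(u)\,{\rm e}^{-|u-v|}\rho(v)\,{\rm d}v\\
&=\max_\psi\int_0^P\left(2\rho\psi-\psi'^{\,2}-\psi^2\right){\rm d}u ,
\end{split}
\end{equation}
where $\psi$ runs over continuous $P$--periodic functions with square integrable
derivative. In terms of the indicators of the two sets,
\begin{equation}\label{polar}
2{\mathcal E}=Q[1_A+1_B]-Q[1_A-1_B].
\end{equation}

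We now use Dirichlet--Neumann bracketing. Cut the line at the midpoints of the
gaps. The cell containing $I_k$ has length $c=\ell_k+(g_{k-1}+g_k)/2$, and on
it both functions in Eq.~(\ref{polar}) equal $\pm1_{I_k}$. In the first term of
Eq.~(\ref{polar}) allow $\psi$ to jump at the cuts, which can only raise the
maximum. In the second term require $\psi$ to vanish at the cuts, which can only
lower it. Both problems then split into independent cells, with Neumann and
Dirichlet conditions respectively. On the cell $[0,c]$ the corresponding Green
functions are, for $u\leq v$,
\begin{equation}
{\mathcal K}^+(u,v)=\frac{\cosh u\,\cosh(c-v)}{\sinh c},\qquad
{\mathcal K}^-(u,v)=\frac{\sinh u\,\sinh(c-v)}{\sinh c}.
\end{equation}
Their difference, in either order of $u$ and $v$, is
\begin{equation}
{\mathcal K}^+-{\mathcal K}^-=\frac{\cosh(u+v-c)}{\sinh c}
=\frac{{\rm e}^{-u-v}+{\rm e}^{-(c-u)-(c-v)}}{1-{\rm e}^{-2c}} .
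\end{equation}
The block occupies $[g_{k-1}/2,\;g_{k-1}/2+\ell_k]$ in these coordinates, and
${\rm e}^{-2c}=q^2yz$. Integration over $u,v\in I_k$ gives
\begin{equation}\label{E}
{\mathcal E}\leq\sum_k\frac{(1-q)^2(y+z)}{2(1-q^2yz)} .
\end{equation}

It remains to compare Eqs.~(\ref{W}) and (\ref{E}) cell by cell. For $0<q<1$ and
$0<y,z\leq1$ we have
\begin{equation}\label{cell}
\begin{split}
\frac{y}{1+y}-\frac{qyz}{1+qyz}&=\frac{y(1-qz)}{(1+y)(1+qyz)}\\
&\geq\frac{y(1-q)}{2(1+qyz)}\geq\frac{y(1-q)^2}{2(1-q^2yz)} .
\end{split}
\end{equation}
The last step uses $(1-q)(1+qyz)=1-q^2yz-q(1-yz)\leq1-q^2yz$. Adding the same
inequality with $y$ and $z$ interchanged, and summing over the cells, we obtain
\begin{equation}\label{two}
{\mathcal E}\leq{\mathcal W}.
\end{equation}
When there are no gaps, $y=z=1$ and both sums reduce to
$\sum_k\tanh(\ell_k/2)$. This special case is the chessboard estimate of
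\cite{GLL,GR}.

\subsection{Inequality between increments and ranges of a time series}

Let $(f_i)$ be a periodic real sequence. Given $\lambda>0$, consider the step
function $f(u)=f_{\lfloor u/\lambda\rfloor}$, and let $P$ be its period. For real
$a$ and $e\geq0$ take
\begin{equation}
A=\{u:f(u)\leq a\},\qquad B=\{u:f(u)>a+e\}.
\end{equation}
If either set is empty, both sides of (\ref{two}) vanish. By periodicity,
${\mathcal E}$ is the integral of ${\rm e}^{-t}$ over those $u\in[0,P)$, $t>0$
for which one of the points $u$, $u+t$ lies in $A$ and the other in $B$.

Integrate (\ref{two}) over $a$. The levels $a$ for which the end points lie in
different sets have measure $(|f(u+t)-f(u)|-e)_+$. The levels for which the
window meets both sets have measure $({\rm osc}_{[u,u+t]}f-e)_+$, where
${\rm osc}$ is the maximum minus the minimum. For $p=1$ put $e=0$. For $p>1$ use
the identity
\begin{equation}
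\xi^p=p(p-1)\int_0^\infty e^{p-2}(\xi-e)_+\,{\rm d}e,\qquad \xi\geq0 .
\end{equation}
In both cases the result is
\begin{equation}\label{path}
\int\limits_0^P\!{\rm d}u\!\int\limits_0^\infty\!
|f(u+t)-f(u)|^p\,{\rm e}^{-t}{\rm d}t\leq
\int\limits_0^P\!{\rm d}u\!\int\limits_0^\infty\!
\left({\rm osc}_{[u,u+t]}f\right)^pG''(t)\,{\rm d}t .
\end{equation}
Suppose that $u$ is uniform on the period and $k\leq t/\lambda\leq k+1$. The
window then spans $k$ steps with probability $k+1-t/\lambda$, and $k+1$ steps
otherwise, independently of its initial index. So the averages over $u$ in
(\ref{path}) are the linear interpolations, at the point $t/\lambda$, of the
corresponding averages for the sequence $(f_i)$.

Now take a random series with stationary increments. Apply (\ref{path}) to the
sequence of period $2n$ obtained by repeating
\begin{equation}
x_1,x_2,\dots,x_n,x_n,\dots,x_2,x_1 ,
\end{equation}
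and take expectations. Any $k+1$ successive terms of this sequence come from at
most $k+1$ successive terms of the series. The mean $p$--th power of their range
is therefore at most $r_k$. Among the $2n$ pairs $(f_i,f_{i+k})$ of one period,
at least $2(n-k)_+$ have the form $(x_j,x_{j\pm k})$. The averaged $p$--th power
of the increment is therefore at least $(1-k/n)_+s_k$. Letting $n\to\infty$ and
using monotone convergence, we reach the following statement.

{\it Let $\bar s(h)$ and $\bar r(h)$, $h\geq0$, be the linear interpolations of
the sequences (\ref{sr}). For every series with stationary increments, every
$p\geq1$ and every $\lambda>0$,}
\begin{equation}\label{key}
\int_0^\infty\bar s(t/\lambda)\,{\rm e}^{-t}\,{\rm d}t\leq
\int_0^\infty\bar r(t/\lambda)\,G''(t)\,{\rm d}t .
\end{equation}

No self--similarity has been used. The inequality is exact for a square wave
with values $0$ and $1$, integer half--period $\ell$ and uniformly random phase.
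Indeed, in that case $\bar s(h)=\Delta(h/\ell)$ and $\bar r(h)=\min(h/\ell,1)$,
where $\Delta(h)$ is the distance from $h$ to the nearest even integer. Both
sides of (\ref{key}) then equal $\tanh(\lambda\ell/2)/(\lambda\ell)$.

\subsection{Maximal temperature of self--similar time series}

Let the series be self--similar with $0<\alpha<1$, normalized as in Subsection
2.1. Fix $N$. Since $s_k=k^\alpha$, we have $\bar s(h)\geq(h-1)_+^\alpha$.
Equations (\ref{bk}), (\ref{round}) and the concavity of $h^\alpha$ give
\begin{equation}
\bar r(h)\leq h^\alpha\left[b_N+2(h+1)^{1/p}N^{-H}\right]^p .
\end{equation}
Insert these estimates into (\ref{key}) and multiply by $\lambda^\alpha$:
\begin{equation}\label{ins}
{\rm e}^{-\lambda}\Gamma(1+\alpha)\leq\int_0^\infty
\left[b_N+2(1+t/\lambda)^{1/p}N^{-H}\right]^pt^\alpha G''(t)\,{\rm d}t .
\end{equation}
By Appendix A, the measure $t^\alpha G''(t)\,{\rm d}t$ has total mass
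$2\Gamma(1+\alpha)\eta(\alpha-1)$, and after normalization its mean is less than
$3$. For $\lambda\leq1$, Minkowski's inequality and $b_N\geq1$ therefore yield
\begin{equation}
\begin{split}
\left[\frac{{\rm e}^{-\lambda}}{2\eta(\alpha-1)}\right]^{1/p}
&\leq b_N+2(1+3/\lambda)^{1/p}N^{-H}\\
&\leq b_N\left[1+2(4/\lambda)^{1/p}N^{-H}\right].
\end{split}
\end{equation}
Choose $\lambda=N^{-\alpha/(p+1)}$, so that $\lambda^{-1/p}N^{-H}=\lambda$. With
$\theta_N=1/(2b_N^p)$ we conclude that {\it every self--similar series with
$\alpha<1$ satisfies, for all $N\geq1$,}
\begin{equation}\label{upper}
\theta_N\leq\eta(\alpha-1)\exp\left(C_pN^{-\alpha/(p+1)}\right),\qquad
C_p=1+2p\,4^{1/p}.
\end{equation}
The correction does not depend on the law of the series. In particular
$\theta_\infty\leq\eta(\alpha-1)$, and this number is strictly less than $1/2$
by Appendix A.

\section{Study of extremal time series}

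A square wave makes (\ref{key}) an equality, but it is neither self--similar nor
continuous. We shall superpose smoothed waves of all scales, so sparsely that an
observation window is rarely affected by more than one appreciable wave. Taking
packets of finite length makes the increments mixing. The temperature
(\ref{TX}) is then also the time average of the kinetic energy along a single
realization.

\subsection{Superposition of wave packets}

Let $w$ be a nonconstant Lipschitz function of period $2$, with $0\leq w\leq1$
and $w(0)=0$. For a positive integer $M$, define the packet $\varphi$ as $w$ on
$[0,2M]$ and zero elsewhere. Let $(L_j,u_j)$ be the points of a Poisson process
on $(0,\infty)\times\mathbb{R}$ with intensity
\begin{equation}\label{int}
\frac{\nu}{2M}\,\frac{{\rm d}L\,{\rm d}u}{L^2},\qquad 0<\nu\leq1,
\end{equation}
and put
\begin{equation}\label{proc}
x(t)=\sum_jL_j^H\left[\varphi\left(\frac{t-u_j}{L_j}\right)
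-\varphi\left(\frac{-u_j}{L_j}\right)\right].
\end{equation}
Appendix B shows that this sum defines a continuous process whose range $R$ on
$[0,1]$ has finite moments of all orders.

The intensity (\ref{int}) is invariant under $(L,u)\mapsto(aL,au)$ and under
translations of $u$. Hence $x(t)$ is self--similar with exponent $H$ and has
stationary increments. Events depending on Poisson points in bounded intervals
of $u$ become independent after a large translation, and such events generate
all others. The Poisson process is therefore mixing, and so are the increments
of $x(t)$.

The moments of the process are governed by the phase averages
\begin{equation}
s_w(h)=\frac12\int\limits_0^2|w(U+h)-w(U)|^p\,{\rm d}U,\quad
r_w(h)=\frac12\int\limits_0^2\left({\rm osc}_{[U,U+h]}w\right)^p{\rm d}U .
\end{equation}
Namely, Appendix B proves that, if first $M\to\infty$ and then $\nu\to0$,
\begin{equation}\label{mom}
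\begin{split}
\nu^{-1}\langle|x(1)|^p\rangle&\to S[w]\equiv
\int_0^\infty s_w(h)\,h^{-1-\alpha}\,{\rm d}h,\\
\nu^{-1}\langle R^p\rangle&\to V[w]\equiv
\int_0^\infty r_w(h)\,h^{-1-\alpha}\,{\rm d}h .
\end{split}
\end{equation}
Both integrals are positive and finite, because $w$ is nonconstant, bounded and
Lipschitz, and $0<\alpha<p$. Consequently, for each profile $w$, the processes
(\ref{proc}) realize values of $\theta_\infty$ arbitrarily close to
\begin{equation}\label{tw}
\theta[w]=\frac{S[w]}{2V[w]} .
\end{equation}

\subsection{Trapezoidal waves and narrow spikes}

Let $0<\delta<1/2$. Take first the trapezoidal wave which rises linearly from
$0$ to $1$ on $[0,\delta]$, equals $1$ on $[\delta,1]$, falls linearly to $0$ on
$[1,1+\delta]$ and vanishes on $[1+\delta,2]$. As $\delta\to0$,
\begin{equation}
s_w(h)\to\Delta(h),\qquad r_w(h)\to\min(h,1).
\end{equation}
Moreover $s_w(h)\leq r_w(h)\leq\min(h,1)$, since the oscillation is at most $1$
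and the mean total variation over a window of length $h$ is $h$.

For $\alpha<1$, dominated convergence and Eq.~(\ref{A3}) give
\begin{equation}\label{hot}
\theta[w]\to\frac{\int_0^\infty\Delta(h)\,h^{-1-\alpha}{\rm d}h}
{2\int_0^\infty\min(h,1)\,h^{-1-\alpha}{\rm d}h}=\eta(\alpha-1).
\end{equation}
For $\alpha\geq1$, Fatou's lemma gives $V[w]\to\infty$. On the other hand, $w$ is
monotone on every window of length $h\leq1/2$, so $r_w(h)=s_w(h)$ for such $h$.
Hence $0\leq V[w]-S[w]\leq\int_{1/2}^\infty h^{-1-\alpha}{\rm d}h$, and
$\theta[w]\to1/2$.

Take next the spike $w(t)=(1-|t-1|/\delta)_+$ on $[0,2]$, extended periodically.
Its increment over a lag $h$ is at most $\min(1,h/\delta)$, and it vanishes
outside a set of phases of measure $4\delta$. Thus
\begin{equation}
s_w(h)\leq2\delta\min(1,h/\delta)^p,\qquad
S[w]\leq2\delta^{1-\alpha}\left(\frac{1}{p-\alpha}+\frac1\alpha\right).
\end{equation}
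A window of length $h\in[2\delta,2]$ contains a peak with probability $h/2$, and
then it also contains a zero of $w$. Thus
\begin{equation}
V[w]\geq\frac12\int_{2\delta}^2h^{-\alpha}\,{\rm d}h .
\end{equation}
If $\alpha<1$, then $S[w]\to0$ while $V[w]$ stays away from zero. If $\alpha=1$,
then $S[w]$ is bounded while $V[w]\to\infty$. In both cases $\theta[w]\to0$ as
$\delta\to0$.

Intermediate values are obtained from two independent processes $x^{(1)}$,
$x^{(2)}$ of the form (\ref{proc}) with the same $H$. For $0\leq a\leq1$ the
process $ax^{(1)}+(1-a)x^{(2)}$ is nonzero, continuous and self--similar, and its
increments are stationary and mixing. The $L^p$ norms of its end value and of
its range depend continuously on $a$. Its factor $\theta_\infty$ therefore takes
every value between those of $x^{(1)}$ and $x^{(2)}$.

\subsection{Admissible effective temperatures}

For $\alpha>1$, small values of $\theta_\infty$ are excluded by Kolmogorov's
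chaining argument, which we recall. Any dyadic point of $[0,1]$ is reached from
$0$ by at most one dyadic step of each length $2^{-n}$, $n\geq0$. With $s_1=1$,
the largest of the $2^n$ increments of level $n$ has $L^p$ norm at most
$2^{n(1/p-H)}$. Summation over $n$ gives $\sup_kb_k\leq2/(1-2^{1/p-H})$.

We can now combine this estimate with Eqs.~(\ref{theta}), (\ref{limit}),
(\ref{upper}) and Subsection 3.2.

{\it Let $p\geq1$, $0<H<1$ and $\alpha=pH$. Consider all self--similar series
with exponent $H$ and $0<s_1<\infty$.}

{\it (i) If $\alpha<1$, then $\sup\theta_\infty=\eta(\alpha-1)$, and for every
$N\geq1$}
\begin{equation}\label{fin}
\eta(\alpha-1)\leq\sup\theta_N\leq
\eta(\alpha-1)\exp\left(C_pN^{-\alpha/(p+1)}\right).
\end{equation}

{\it (ii) If $\alpha\geq1$, then $\sup\theta_\infty=\sup\theta_N=1/2$ for every
$N\geq1$.}

{\it (iii) If $\alpha\leq1$, every number strictly between $0$ and
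$\sup\theta_\infty$ is the value of $\theta_\infty$ for some series. If
$\alpha>1$, every series has
$\theta_N\geq2^{-p-1}(1-2^{1/p-H})^p$ for all $N$.}

{\it These statements remain true if the class is restricted to continuous
processes with mixing increments and finite moments of all orders.}

For $p=2$ we obtain Eq.~(\ref{main}). Explicitly, every self--similar series
with $3/2<D<2$ obeys
\begin{equation}\label{Tmax}
T\leq\eta(3-2D)\left(\frac X\tau\right)^2
\exp\left[2(D-2)\ln N+9N^{-2(2-D)/3}\right],
\end{equation}
and the coefficient $\eta(3-2D)$ cannot be decreased. For $1<D<3/2$ one has
\begin{equation}\label{Tsmooth}
\frac{\left(1-2^{D-3/2}\right)^2}{8}\leq
T\left(\frac\tau X\right)^2\exp\left[2(2-D)\ln N\right]\leq\frac12 ,
\end{equation}
where the right--hand constant is sharp.

\section{Discussion}

Equations (\ref{Tmax}) and (\ref{Tsmooth}) show in what sense the temperature
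depends exponentially on the fractal dimension, as proposed in \cite{OK}. The
rate of the exponential is $2\ln N$ rather than $1$. For $D<3/2$ the law holds
for all series up to a factor bounded in terms of $D$ alone. For $D\geq3/2$ it
gives only the maximal temperature. The quantities $D$, $X$, $\tau$ and $N$ then
do not determine $T$, since the limiting factor may be anywhere in the interval
$(0,\eta(3-2D))$.

Let us compare the bound with the one furnished by variogram theory, taking
$p=2$ and $\alpha<1$. A variance never exceeds a quarter of the squared range.
Hence $\iint(x(t)-x(t'))^2\mu({\rm d}t)\mu({\rm d}t')\leq R^2/2$ for every
probability measure $\mu$ on $[0,1]$. Taking expectations and optimizing over
$\mu$ gives $\theta_\infty\leq1/(4I_\alpha)$, where
\begin{equation}
I_\alpha=\max_\mu\iint|t-t'|^\alpha\mu({\rm d}t)\mu({\rm d}t')
=\frac{\Gamma\left(1-\frac\alpha2\right)
\Gamma\left(\frac{1+\alpha}2\right)}{2^\alpha\sqrt\pi}
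\end{equation}
is the least constant for which $I_\alpha-|t|^\alpha$ is a covariance on the
unit interval \cite{GSS}. At $D=7/4$ this estimate gives $0.417$, whereas the
exact supremum is $\eta(-1/2)\simeq0.380$.

For $p=1$ the condition $\alpha<1$ always holds. Thus the mean range of any
self--similar process with stationary increments and finite mean satisfies the
sharp inequality
\begin{equation}
\langle R\rangle\geq\frac{\langle|x(1)|\rangle}{2\eta(H-1)},\qquad 0<H<1 ,
\end{equation}
where $R$ is taken over rational times if the paths are not continuous. This
includes stable L\'evy motions of index between $1$ and $2$, whose kinetic
temperature is infinite.

The scatter of the numerical data in \cite{OK} was attributed in part to
multifractality. The bound persists in that case, because (\ref{key}) requires
only stationary increments. Suppose that, for one order $p\geq1$, the structure
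function behaves as $s_k\sim c\,k^\alpha$ with $c>0$ and $0<\alpha<1$. No
relation between the exponents of different orders is assumed. Then
\begin{equation}\label{multi}
\liminf_{N\to\infty}\theta_N\leq\eta(\alpha-1).
\end{equation}
Indeed, otherwise there is $\theta'>\eta(\alpha-1)$ such that
$\bar r(h)\leq c\,h^\alpha/(2\theta')+{\rm const}$. Multiply (\ref{key}) by
$\lambda^\alpha$ and let $\lambda\to0$. By Eq.~(\ref{A1}) this gives
$1\leq\eta(\alpha-1)/\theta'$, a contradiction. The series of Section 3 show that
(\ref{multi}) is sharp as well.

Two points are not settled here. We have not determined the least value of
$\theta_\infty$ for $D<3/2$, where (\ref{Tsmooth}) gives only a positive lower
bound. Nor do we claim that the finite--size correction in (\ref{fin}) has the
best possible order.

\section*{Appendix A: Integrals leading to the eta function}

For ${\rm Re}\,s>0$ one has the standard representation
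$\int_0^\infty t^{s-1}G(t)\,{\rm d}t=2\Gamma(s)\eta(s)$. Two integrations by
parts give, for $\alpha>1$,
\begin{equation}\label{A1}
\int_0^\infty t^\alpha G''(t)\,{\rm d}t=2\Gamma(1+\alpha)\,\eta(\alpha-1).
\end{equation}
Both sides are analytic for ${\rm Re}\,\alpha>-1$, so the equality holds there
too.

The mean of the normalized measure $t^\alpha G''(t)\,{\rm d}t$ equals
$(1+\alpha)\eta(\alpha)/\eta(\alpha-1)$. It increases with $\alpha$, because
moments are logarithmically convex. For $\alpha\leq1$ it is therefore at most
$2\eta(1)/\eta(0)=4\ln2<3$.

Now let $0<\alpha<1$. The triangular wave has the Laplace transform
$\int_0^\infty\Delta(h){\rm e}^{-th}{\rm d}h=t^{-2}\tanh(t/2)$. Write
$\Gamma(1+\alpha)h^{-1-\alpha}=\int_0^\infty t^\alpha{\rm e}^{-th}{\rm d}t$ and
integrate by parts twice. The boundary terms vanish, and we find
\begin{equation}
\begin{split}
\Gamma(1+\alpha)\int_0^\infty\frac{\Delta(h)}{h^{1+\alpha}}\,{\rm d}h
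&=\int_0^\infty t^{\alpha-2}\left[1-G(t)\right]{\rm d}t\\
&=\frac{1}{\alpha(1-\alpha)}\int_0^\infty t^\alpha G''(t)\,{\rm d}t .
\end{split}
\end{equation}
Consequently,
\begin{equation}\label{A3}
\int_0^\infty\frac{\Delta(h)}{h^{1+\alpha}}\,{\rm d}h
=\frac{2\eta(\alpha-1)}{\alpha(1-\alpha)},\qquad
\int_0^\infty\frac{\min(h,1)}{h^{1+\alpha}}\,{\rm d}h
=\frac{1}{\alpha(1-\alpha)} .
\end{equation}
Since $0\leq\Delta(h)\leq\min(h,1)$, with both inequalities strict on a set of
positive measure, we have $0<\eta(\alpha-1)<1/2$.

\section*{Appendix B: Moments of the superposition of wave packets}

We estimate the sum (\ref{proc}) on $[0,1]$. Other bounded intervals follow by
scaling. Only the packets whose support interval $[u_j,u_j+2ML_j]$ meets $[0,1]$
contribute. Below, $C$ denotes constants that depend only on $w$, $H$ and $p$.

{\it Short packets, $L\leq1/(2M)$.} Divide them into layers
$2^{-n-1}<L\leq2^{-n}$. Only layers with $2^n>M$ occur. Cover $[0,1]$ by at most
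$2^n$ cells of length $2M2^{-n}$. By (\ref{int}), the number of packets of layer
$n$ that meet a given cell is a Poisson variable with mean at most $2\nu\leq2$.
The maximum $Y_n$ of these numbers satisfies
$\langle{\rm e}^{Y_n}\rangle\leq2^n{\rm e}^{2({\rm e}-1)}$, so its $L^p$ norm is
at most $C(n+1)$. Each layer contributes a continuous function which vanishes at
$t=0$ and has oscillation at most $2^{-nH}Y_n$. The sum of the layers therefore
converges uniformly with probability one. The $L^p$ norm of its oscillation is
at most
\begin{equation}\label{B1}
C\sum_{2^n>M}(n+1)\,2^{-nH},
\end{equation}
which tends to zero as $M\to\infty$.

{\it Long packets, $L>1/(2M)$.} The scales of those meeting $[0,1]$ form a
Poisson process with intensity
\begin{equation}
m({\rm d}L)=\nu\,\frac{1+2ML}{2ML^2}\,{\rm d}L\leq2\nu\,\frac{{\rm d}L}{L}.
\end{equation}
If $\Lambda$ is a Lipschitz constant of $w$, a packet of scale $L$ has
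oscillation at most $\omega(L)=L^H\min(1,\Lambda/L)$ on $[0,1]$. The function
$\omega$ is bounded, and $\int_0^\infty\omega(L)\,{\rm d}L/L<\infty$ because
$0<H<1$. For a Borel set $J$ of scales, let $Z_J$ be the sum of $\omega(L_j)$
over these packets with $L_j\in J$. The exponential formula for Poisson sums
gives
\begin{equation}
\langle{\rm e}^{Z_J}\rangle\leq
\exp\left[2\int_0^\infty({\rm e}^{\omega(L)}-1)\,\frac{{\rm d}L}{L}\right]<\infty ,
\end{equation}
uniformly in $J$, $M$ and $\nu$. Together with (\ref{B1}), which is valid for
every $p$, this proves that the process (\ref{proc}) is continuous and that its
range has all moments. Next we use the Mecke formula \cite{LP}, which states that
$\langle\sum_j\omega(L_j)F(Z_J)\rangle=
\int_J\omega(L)\langle F(Z_J+\omega(L))\rangle\,m({\rm d}L)$ for measurable
$F\geq0$, the sum running over the same packets. With $F(Z)=Z^{p-1}$ it gives
\begin{equation}\label{B2}
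\langle Z_J^p\rangle\leq C\nu\int_J\omega(L)\,\frac{{\rm d}L}{L}.
\end{equation}

{\it Passage to the limit.} Fix $K>1$ and let $M>K$. Let $R_K$ be the range on
$[0,1]$ of the part of (\ref{proc}) with $1/K\leq L\leq K$. The mean number of
packets in this part that meet $[0,1]$ without covering it is at most $\nu K/M$.
A packet that covers $[0,1]$ contributes $L^H[w(U+t/L)-w(U)]$, where $U=-u/L$
modulo $2$. As $M\to\infty$, the intensity of the pairs $(L,U)$ converges in
total variation to $\nu\,({\rm d}L/L)({\rm d}U/2)$, whose total mass is
$2\nu\ln K$. Every packet has oscillation at most $K^H$, so the moments of $R_K$
converge as well. Configurations with two or more packets contribute $O(\nu^2)$
to $\langle R_K^p\rangle$. The configurations with one packet give
\begin{equation}\label{B3}
\lim_{\nu\to0}\lim_{M\to\infty}\frac{\langle R_K^p\rangle}{\nu}
=\int_{1/K}^KL^\alpha r_w(1/L)\,\frac{{\rm d}L}{L}
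=\int_{1/K}^Kr_w(h)\,h^{-1-\alpha}\,{\rm d}h .
\end{equation}
The range is a seminorm on functions. Hence Minkowski's inequality and the
estimates (\ref{B1}), (\ref{B2}) show that
\begin{equation}
\limsup_{M\to\infty}\;\nu^{-1/p}
\left|\langle R^p\rangle^{1/p}-\langle R_K^p\rangle^{1/p}\right|\leq
\left[C\int_{L\notin[1/K,K]}\omega(L)\,\frac{{\rm d}L}{L}\right]^{1/p}.
\end{equation}
The right--hand side does not depend on $\nu$ and tends to zero as $K\to\infty$.
With (\ref{B3}) this proves the second relation (\ref{mom}). The first follows
in the same way for the seminorm $|x(1)-x(0)|$, which does not exceed the range.

\end{document}
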